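\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cm}{c_{\max}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Bragg peaks of approximate lattices in the full unitary dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

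\begin{abstract}
We show that for a uniform approximate lattice in a $1$-connected nilpotent Lie group of any step, the coadjoint orbits of the $(1-\eps)$-Bragg peaks are relatively dense in the dual of the Lie algebra, and even have a uniform positive density. This follows from a trace formula which holds for every invariant measure on the hull, in every unimodular lcsc group. In that generality the Bragg peaks are relatively dense in the unitary dual up to a positive threshold intensity. The threshold is the maximal intensity if and only if the internal group is amenable. Relative denseness of $(1-\eps)$-Bragg peaks thus holds in all solvable groups. It fails in $\mathrm{SO}(3)$ and in $\mathrm{SL}_3(\R)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Goals and scope}
By theorems of Strungaru \cite{St05,St13}, the Bragg peaks of a Euclidean Meyer set whose intensity is at least $1-\eps$ times the maximal one form a relatively dense set; see also \cite{LS}. In this article we determine how far this extends to uniform approximate lattices \cite{BH18} in locally compact second countable (lcsc) groups.

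Bj\"orklund and Hartnick \cite[Thm.~1.7]{BH} proved a version for the characters of a central subgroup $Z$. If a uniform approximate lattice is aligned with $Z$ and has uniformly large fibers, then its \emph{central} $(1-\eps)$-Bragg peaks are relatively dense in $\widehat Z$. In a Heisenberg group a non-trivial central character determines an irreducible representation, so there they obtained a statement about the whole unitary dual. Later they extended the Heisenberg result to positive density subsets of split approximate lattices and gave explicit intertwiners \cite[Thm.~F]{BH25}. In higher step, one central character may belong to a continuum of irreducible representations, and the problem of separating these was left open in \cite[\S1.8]{BH}. For lattices the decomposition of $L^2$ is classical \cite{Moore}, and for regular model sets the auto-correlation is known explicitly \cite{BHP}. We are not aware of an earlier relative denseness theorem for general approximate lattices which sees more than the central characters along a tower of quotients.

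We work with irreducible representations from the start and use no normal subgroup at all. This settles the nilpotent case, and it shows exactly what happens in other groups.

\subsection{General setting}
Throughout, $G$ is a unimodular lcsc group with Haar measure $m_G=dg$, and $\Lambda\subset G$ is a uniform approximate lattice. That is, $\Lambda$ is symmetric, contains $e$, is uniformly discrete, and
\[
G=C\Lambda,\qquad \Lambda^2\subset E\Lambda
\]
for a compact set $C$ and a finite set $E$. All powers $\Lambda^n$ are then uniformly discrete. We put
\[
\Omega:=\{P\subset G\mid P\neq\emptyset,\ P^{-1}P\subset\Lambda\},
\]
with the Chabauty--Fell Borel structure and the action of $G$ by left translation. We fix a $G$-invariant probability measure $\nu$ on $\Omega$, not necessarily ergodic, and write $\Pi$ for the Koopman representation on $L^2(\Omega,\nu)$.

If $\Lambda_o$ is a uniform approximate lattice, or just a Meyerian set in the sense of \cite{BH}, then its hull lies in the space $\Omega$ of $\Lambda:=\Lambda_o^{-1}\Lambda_o$. So every invariant measure on such a hull is covered. The same goes for hulls of subsets of $\Lambda_o$, provided the measure does not charge the empty set.

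\subsection{Bragg peaks and their intensities}
Let $\mu$ be the Palm measure of $\nu$ on $Y:=\{P\in\Omega\mid e\in P\}$; see Section~\ref{SecPrelim}. The periodization $\cP f(P):=\sum_{x\in P}f(x)$ has the formal adjoint
\[
\cA F(g):=\int_Y F(gy)\,d\mu(y)\qquad(F\in L^2(\Omega,\nu)).
\]
If $G$ is abelian and $F$ is a normalized eigenfunction in the closed range of $\cP$, then $|\cA F|^2$ is constant and equals the intensity of the corresponding Bragg peak. In general $|\cA F|^2$ is not constant, and we take its mean.

To this end, fix $u_o\in C_c(G)$ with $u_o\ge0$ and $\int u_o=1$. Fix also probability measures $q_n$ on $G$ such that, in every unitary representation $\pi$, the operators $\pi(q_n)$ converge strongly to the projection onto the invariant vectors. The even convolution powers of a symmetric measure of full support will do; in an amenable group one may average over right F\o lner sets. Put $u_n:=q_n*u_o$ and $\fM(\varphi):=\lim_n\int_G u_n\varphi\,dg$ whenever the limit exists.

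\begin{theorem}[The diffraction operator]\label{IntroD}
There is a bounded positive operator $D$ on $L^2(\Omega,\nu)$, independent of the above choices and commuting with $G$, such that
\[
\langle DF,F\rangle=\fM(|\cA F|^2)\qquad(F\in L^2(\Omega,\nu)).
\]
Its norm $\cm>0$ is an eigenvalue with a $G$-invariant eigenfunction. Moreover
\[
(\ker D)^\perp=\bigoplus_{j\in J}\cH_j,
\]
where each $\cH_j$ carries an irreducible subrepresentation $\pi_j$ of $\Pi$, and $D$ acts on $\cH_j$ as a scalar $c_j>0$.
\end{theorem}

We call the $\pi_j$ the \emph{Bragg peaks} of $\nu$ and the $c_j$ their \emph{intensities}. A peak with $c_j\ge(1-\eps)\cm$ is a \emph{$(1-\eps)$-Bragg peak}. These data depend only on the auto-correlation of $\nu$. For abelian $G$ they are exactly the atoms of the diffraction measure and their masses (Remark~\ref{RemAbelian}).

\subsection{Nilpotent Lie groups}
Let $G$ be a $1$-connected nilpotent Lie group with Lie algebra $\fg$. Let $\mathcal O_j\subset\fg^*$ be the coadjoint orbit of $\pi_j$ and $\beta_j$ its Kirillov measure. Let $B_r\subset\fg^*$ be the ball of radius $r$ for some Euclidean norm, and let $\vol$ be the Lebesgue measure dual to $m_G$.

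\begin{theorem}[Relative denseness of Bragg peaks in any step]\label{IntroNil}
Let $G$ be a $1$-connected nilpotent Lie group. For every $\eps\in(0,1)$, the union of the coadjoint orbits of the $(1-\eps)$-Bragg peaks is relatively dense in $\fg^*$. More precisely, there is a Radon measure $\tau$ on $(0,\cm]$ with $\cm\in\supp\tau$ such that
\[
\lim_{r\to\infty}\frac{1}{\vol(B_r)}\sum_{c_j>t}\beta_j(\ell+B_r)=\tau\big((t,\cm]\big)>0
\]
uniformly in $\ell\in\fg^*$, for every $t\in(0,\cm)$ with $\tau(\{t\})=0$.
\end{theorem}

In particular, the orbits of the irreducible subrepresentations of $L^2(\Omega,\nu)$ come within a bounded distance of every point of $\fg^*$.

\subsection{The threshold intensity in general groups}
In the absence of coadjoint orbits we express relative denseness by sampling inequalities. A \emph{test function} is a bounded Borel function on $G$ which vanishes off a compact set.

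\begin{definition}\label{DefDense}
A set $S\subset\widehat G$ is \emph{relatively dense} if there are an identity neighbourhood $V$ and a constant $A$ such that
\[
\|\pi(f)\|\le A\sup_{\pi'\in S}\|\pi'(f)\|
\]
for all unitary representations $\pi$ and all finite complex measures $f$ concentrated on $V$. A family $(\pi_i)$ in $\widehat G$ is a \emph{Delone family} if there are an identity neighbourhood $U$ and a constant $A$ such that
\[
A^{-1}\|u\|_2^2\le\sum_i\|\pi_i(u)\|_{\HS}^2\le A\|u\|_2^2
\]
for all test functions $u$ vanishing off $U$.
\end{definition}

Delone families are relatively dense (Lemma~\ref{LemSampling}). For $G=\R^d$, relative denseness has its usual meaning, by the same lemma and Beurling's sampling theorem \cite{Beurling}.

\begin{theorem}[Equidistribution and the threshold]\label{IntroThreshold}
There is a non-zero Radon measure $\tau$ on $(0,\cm]$ such that, for every $\varphi\in C_c((0,\cm])$,
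\[
\frac1{\|u\|_2^2}\sum_j\varphi(c_j)\,\|\pi_j(u)\|_{\HS}^2\longrightarrow\int\varphi\,d\tau
\]
uniformly as the support of the test function $u\ne0$ shrinks to $\{e\}$. The \emph{threshold} $\theta:=\max\supp\tau$ has the following properties.
\begin{enumerate}[(i)]
\item If $0<t<\theta$, then $(\pi_j)_{c_j>t}$ is a Delone family, hence relatively dense in $\widehat G$.
\item If $t>\theta$, then $(\pi_j)_{c_j>t}$ is not a Delone family.
\item $\theta\ge |E|^{-1/2}\,\cm$.
\end{enumerate}
\end{theorem}

It remains to decide when $\theta=\cm$. Let $\Gamma$ be the countable group generated by the support of the auto-correlation. Since $\nu$ exists, results of Machado (\cite[Thm.~1.1(1)]{Ma1}, \cite[\S1]{Ma2}) show that $\Lambda$ is contained in a model set. This means that $\Lambda\subset p_G(L\cap(G\times W))$, where $H$ is a locally compact group, $W\subset H$ is compact, and $L<G\times H$ is a lattice projecting injectively to $G$ and densely to $H$. Fix any such data and define $\gamma^*\in H$ by $(\gamma,\gamma^*)\in L$. We call the closure $H_\nu$ of $\Gamma^*$ the \emph{internal group} of $\nu$.

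\begin{theorem}[Amenability criterion]\label{IntroAmenable}
We have $\theta=\cm$ if and only if $H_\nu$ is amenable. In this case the $(1-\eps)$-Bragg peaks are relatively dense in $\widehat G$ for every $\eps\in(0,1)$. This applies whenever the abstract group $\Gamma$ is amenable, and in particular to every $\Lambda$ and $\nu$ in a solvable group $G$.
\end{theorem}

Our proof of the last sentence, and hence of Theorem~\ref{IntroNil}, does not use the embedding into a model set. Some hypothesis is needed in Theorem~\ref{IntroAmenable}, and amenability of $G$ is not enough.

\begin{proposition}[Counterexamples]\label{IntroCounter}
In each of $\mathrm{SO}(3)$ and $\mathrm{SL}_3(\R)$ there are a uniform approximate lattice and an invariant measure on its hull such that, for small $\eps$, the trivial representation is the only $(1-\eps)$-Bragg peak. In the first example $\theta<\cm$, and the trivial representation is the only peak of intensity greater than $\theta$.
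\end{proposition}

Thus the range of $t$ in Theorem~\ref{IntroThreshold}(i) is optimal even for the weaker of the two notions in Definition~\ref{DefDense}. For a general $\nu$ with $\theta<\cm$ we do not decide whether the peaks above the threshold are relatively dense in that weaker sense.

\subsection{Relation to central diffraction}
Suppose that $\nu$ is ergodic and that $\Lambda$ is aligned with $Z$. We show in Proposition~\ref{PropCentral} that the central character of a $(1-\eps)$-Bragg peak is a central $(1-O(\eps))$-Bragg peak in the sense of \cite{BH}. So when $\theta=\cm$, and in particular in nilpotent groups, \cite[Thm.~1.7]{BH} is obtained from our results by restricting to the center. The same proposition gives a short direct proof of the central theorem in every $G$, without any assumption of large fibers.

\subsection{Method and organization of this article}
The operator $D$ is an integral operator whose kernel at $(P,P')$ is the density of $P\cap P'$. The underlying measure on pairs is the intersection measure of Bj\"orklund, Hartnick and Karasik \cite{BHK}; Section~\ref{SecPrelim} gives a short construction of it. In Section~\ref{SecTrace} we prove Theorem~\ref{IntroD} and a trace formula for the powers of $D$, which for a lattice is the identity term of Selberg's formula. Section~\ref{SecDistribution} deduces Theorem~\ref{IntroThreshold} by the method of moments, as in the equidistribution theory of Hecke eigenvalues \cite{Serre}. Section~\ref{SecAmenable} proves Theorem~\ref{IntroAmenable}, which is modelled on Kesten's criterion \cite{Kesten}, and Proposition~\ref{IntroCounter}. Theorem~\ref{IntroNil} is proved in Section~\ref{SecNil}, and Section~\ref{SecCentral} treats central diffraction.

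\section{Preliminaries on transverse measures}\label{SecPrelim}

\subsection{The transverse measure}
If $P\in\Omega$ and $x\in P$, then $P\subset x\Lambda$. Hence
\begin{equation}\label{Trap}
P\subset g_P\Lambda^2\quad\text{for some }g_P\in C,
\end{equation}
and $\sup_P|P\cap K|<\infty$ for every compact $K\subset G$. We fix a Borel map $P\mapsto x(P)\in P$. For $A\subset G$ we put $Y_A:=\{P\in\Omega\mid P\cap A\ne\emptyset\}$, and we abbreviate $Y_a:=Y_{\{a\}}=aY$.

\begin{lemma}[Unfolding]\label{LemUnfold}
There is a $G$-invariant measure $\mu$, defined on all Borel subsets of the sets $Y_A$ with $A$ countable, such that
\begin{equation}\label{Unfold}
\int_\Omega\sum_{g\in G}f(g,g^{-1}P)\,d\nu(P)=\int_G\int f(g,Q)\,d\mu(Q)\,dg
\end{equation}
for every Borel function $f\ge0$ vanishing off some such $G\times Y_A$. If $A$ is countable and $A\Lambda A^{-1}$ does not accumulate at $e$, then $\mu(Y_A)<\infty$.
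\end{lemma}

\begin{proof}
For a Borel set $B\subset Y_a$ consider the measure
\[
V\mapsto\int_\Omega\#\{g\in V\mid g^{-1}P\in B\}\,d\nu(P)
\]
on $G$. It is left-invariant, and it is finite on compact sets since the integrand is at most $|P\cap Va|$. So it equals $\mu(B)\,m_G$ for a number $\mu(B)$. Countable additivity in $B$ extends this to $B\subset Y_A$ and gives \eqref{Unfold}. Replacing $B$ by $hB$ amounts to replacing $V$ by $Vh$, so $\mu$ is invariant by unimodularity.

Finally, let $V$ be an identity neighbourhood with $V^{-1}V\cap A\Lambda A^{-1}\subset\{e\}$. If $g,g'\in V$ and both $gA$ and $g'A$ meet $P$, then $g^{-1}g'\in A\Lambda A^{-1}$, so $g=g'$. Hence $m_G(V)\,\mu(Y_A)\le1$.
\end{proof}

The restriction of $\mu$ to $Y$ is the Palm measure. Its mass $\iota:=\mu(Y)$ is finite and positive. By \eqref{Unfold}, invariant $\nu$-null sets are $\mu$-null. Since $\Lambda^n\subset E^{n-1}\Lambda$, we have
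\begin{equation}\label{Growth}
v_n:=\mu(Y_{\Lambda^n})\le|E|^{n-1}v_1<\infty .
\end{equation}

The function $\eta(\gamma):=\mu(Y\cap Y_\gamma)$ vanishes off $\Lambda$. By \eqref{Unfold},
\[
\|\cP f\|^2=\sum_\gamma\eta(\gamma)\,(f^**f)(\gamma)\qquad(f\in C_c(G)),
\]
so $\sum\eta(\gamma)\delta_\gamma$ is the auto-correlation, and $\Gamma$ is generated by $\{\eta>0\}$. If $\eta(\gamma)=0$, then \eqref{Unfold} shows that $\gamma\notin P^{-1}P$ for almost every $P$. We therefore discard an invariant null set and assume from now on that $P^{-1}P\subset\Gamma$ for all $P\in\Omega$. Then $Y_\Gamma=\{P\in\Omega\mid P\subset\Gamma\}$.

\subsection{The intersection measure}
Consider the invariant Borel equivalence relation $\cR:=\{(P,P')\mid P^{-1}P'\subset\Gamma\}$. The class of $P$ is $x(P)Y_\Gamma$, so $\mu$ is $\sigma$-finite on each class. We define an invariant measure $\omega$ on $\cR$ by
\[
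\int f\,d\omega:=\int_\Omega\int f(P,P')\,d\mu(P')\,d\nu(P).
\]
Functions on $\cR$ are extended by zero to $\Omega\times\Omega$. The relation $\cR$ is the increasing union of the symmetric invariant sets
\[
\cR_n:=\{(P,P')\in\cR\mid P^{-1}P'\cap\Lambda^{n-1}\ne\emptyset\},\qquad \Lambda^0:=\{e\}.
\]
They satisfy $\cR_a\circ\cR_b\subset\cR_{a+b}$. The section of $\cR_n$ over $P$ lies in $x(P)Y_{\Lambda^n}$, so it has measure at most $v_n$. In particular $\omega(\cR_n)\le v_n$. Note that $\cR_1$ consists of the pairs with $P\cap P'\ne\emptyset$.

\begin{lemma}[cf.\ \cite{BHK}]\label{LemPairs}
For every Borel function $f\ge0$ on $G\times\cR_1$,
\begin{equation}\label{UnfoldPairs}
\int\sum_{x\in P\cap P'}f(x,P,P')\,d\omega=\int_G\int_Y\int_Yf(g,gy,gy')\,d\mu(y')\,d\mu(y)\,dg.
\end{equation}
The measure $\omega|_{\cR_1}$ is symmetric in $P$ and $P'$, and both its marginals are at most $v_1\nu$.
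\end{lemma}

\begin{proof}
By invariance of $\mu$, the left-hand side equals
\[
\int_\Omega\sum_{x\in P}\int_Yf(x,P,xy')\,d\mu(y')\,d\nu(P),
\]
and \eqref{Unfold} gives the formula. Its right-hand side is symmetric. Taking $f$ supported where $x=x(P\cap P')$ shows that $\omega|_{\cR_1}$ is symmetric. The bound on the first marginal was noted above.
\end{proof}

\subsection{Densities}
Put $Nu(P,P'):=\sum_{x\in P\cap P'}u(x)$. The functions $\cP u_n$ and $Nu_n$ are the $q_n$-averages of the translates of $\cP u_o$ and $Nu_o$. So they are uniformly bounded, and
\begin{equation}\label{Densities}
\cP u_n\to\varrho\ \text{ in }L^2(\Omega,\nu),\qquad Nu_n\to\kappa\ \text{ in }L^2(\cR_1,\omega),
\end{equation}
where $\varrho$ and $\kappa$ are the projections of $\cP u_o$ and $Nu_o$ to the invariant vectors. They are the densities of $P$ and of $P\cap P'$. We choose $\varrho$ and $\kappa$ to be bounded, non-negative, Borel and strictly invariant \cite[App.~B]{Zimmer}. We may also take $\kappa$ symmetric and zero off $\cR_1$.

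For bounded invariant Borel functions $\varphi$ on $\Omega$ and $\psi$ on $\cR_1$, formulas \eqref{Unfold} and \eqref{UnfoldPairs} give
\begin{equation}\label{Invariants}
\int_\Omega\varphi\varrho\,d\nu=\int_Y\varphi\,d\mu,\qquad\int\psi\kappa\,d\omega=\int_{Y\times Y}\psi\,d\mu\,d\mu .
\end{equation}
Hence $\varrho$ and $\kappa$ do not depend on $u_o$ or $(q_n)$. By \eqref{Invariants}, the set $\{\varrho=0\}$ meets $Y$ in a $\mu$-null set. So $\varrho>0$ almost everywhere, for $\nu$ by \eqref{Unfold} and then also for $\mu$.

\section{The diffraction operator and its trace formula}\label{SecTrace}

\subsection{Construction of the operator}
We define
\[
DF(P):=\int\kappa(P,P')F(P')\,d\mu(P'),\qquad \cm:=\int_\Omega\varrho^2\,d\nu=\int_Y\varrho\,d\mu .
\]

\begin{lemma}\label{LemD}
The operator $D$ is bounded and positive on $L^2(\Omega,\nu)$ and commutes with $G$. It satisfies $\langle DF,F\rangle=\fM(|\cA F|^2)$, $D\varrho=\cm\varrho$ and $\|D\|=\cm$.
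\end{lemma}

\begin{proof}
By Lemma~\ref{LemPairs}, $D$ is well defined and bounded, and $F(P')\overline{F(P)}$ is integrable over $\cR_1$. It commutes with $G$ because $\kappa$ and $\mu$ are invariant. By \eqref{UnfoldPairs}, \eqref{Densities} and bounded convergence,
\[
\int_Gu_n|\cA F|^2\,dg=\int Nu_n(P,P')\,F(P')\overline{F(P)}\,d\omega\longrightarrow\langle DF,F\rangle .
\]
In particular $D\ge0$.

The function $D\varrho$ is invariant. For every bounded invariant Borel function $\varphi$, \eqref{Invariants} gives
\[
\langle D\varrho,\varphi\rangle=\int_Y\varrho\,d\mu\int_Y\bar\varphi\,d\mu=\cm\langle\varrho,\varphi\rangle.
\]
Hence $D\varrho=\cm\varrho$. Finally, integrate the inequality
\[
2|F(P)F(P')|\le|F(P)|^2\frac{\varrho(P')}{\varrho(P)}+|F(P')|^2\frac{\varrho(P)}{\varrho(P')}
\]
against the symmetric measure $\kappa\,\omega$. This yields $\langle DF,F\rangle\le\cm\|F\|^2$.
\end{proof}

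Put $\kappa_1:=\kappa$ and $\kappa_{n+1}(P,P'):=\int\kappa(P,Q)\kappa_n(Q,P')\,d\mu(Q)$. Each $\kappa_n$ is a bounded, non-negative, invariant Borel function vanishing off $\cR_n$. For bounded Borel $F$ we have $D^nF(P)=\int\kappa_n(P,P')F(P')\,d\mu(P')$.

\subsection{The trace formula}
The next proposition is the place where relative denseness of $\Lambda$ is used.

\begin{proposition}\label{PropHS}
The operator $D\,\Pi(u)$ is Hilbert--Schmidt for every test function $u$. Moreover, there are open symmetric identity neighbourhoods $U_2\supset U_3\supset\cdots$ such that, for $a,b\ge1$ and test functions $u,u'$ vanishing off $U_{a+b}$,
\[
\big\langle D^a\Pi(u),D^b\Pi(u')\big\rangle_{\HS}=\langle u,u'\rangle\int\kappa_a\kappa_b\,d\omega .
\]
\end{proposition}

\begin{proof}
For bounded Borel $F$ we have
\[
D^a\Pi(u)F(P)=\int_G\int u(g^{-1})\,\kappa_a(P,Q)\,F(gQ)\,d\mu(Q)\,dg .
\]
Apply \eqref{Unfold} with $P$ fixed. It shows that $D^a\Pi(u)$ is an integral operator on $L^2(\Omega,\nu)$ with kernel
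\[
k_{a,u}(P,P')=\sum_{g\in G}u(g)\,\kappa_a(P,gP').
\]
Suppose that $\kappa_a(P,gP')\ne0$ and $\kappa_b(P,hP')\neq0$. Then $g\in P\Lambda^{a-1}P'^{-1}$ and $h\in P\Lambda^{b-1}P'^{-1}$. Using $P'^{-1}P'\subset\Lambda$ and \eqref{Trap} we obtain
\begin{equation}\label{Separated}
gh^{-1}\in P\Lambda^{a+b-1}P^{-1}\subset g_P\Lambda^{a+b+3}g_P^{-1}.
\end{equation}
If $u$ vanishes off the compact set $K$, it follows that the sum defining $k_{a,u}$ has at most $|\Lambda^{2a+3}\cap C^{-1}KK^{-1}C|$ non-zero terms. So $k_{a,u}$ is bounded and $D^a\Pi(u)$ is Hilbert--Schmidt.

Since $C$ is compact, the set $\bigcup_{g\in C}g(\Lambda^{n+3}\setminus\{e\})g^{-1}$ is closed, and it does not contain $e$. Choose $U_n$ so that $U_nU_n^{-1}$ is disjoint from it. If $u$ and $u'$ vanish off $U_{a+b}$, then by \eqref{Separated} all cross terms in the product of the two kernels vanish:
\[
k_{a,u}(P,P')\,\overline{k_{b,u'}(P,P')}=\sum_{g\in G}u(g)\overline{u'(g)}\,(\kappa_a\kappa_b)(P,gP').
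\]
By \eqref{Unfold}, the integral of the right-hand side with respect to $d\nu(P')$ is $\langle u,u'\rangle\int(\kappa_a\kappa_b)(P,Q)\,d\mu(Q)$. Now integrate over $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{IntroD}]
In view of Lemma~\ref{LemD}, only the decomposition remains. The space $(\ker D)^\perp$ is the direct sum of the spectral subspaces of $D$ for the intervals $(2^{-i-1}\cm,2^{-i}\cm]$, $i\ge0$. Each of them is $G$-invariant and $D$ is invertible on it. By Proposition~\ref{PropHS}, $C_c(G)$ acts on it by compact operators. Such a representation is a direct sum of irreducibles with finite multiplicities \cite[Lemma~9.2.7]{DE}. By Schur's lemma, $D$ acts on each isotypic component through a positive matrix on the multiplicity space, and we diagonalize this matrix.
\end{proof}

Expanding the Hilbert--Schmidt product along this decomposition gives our main tool.

\begin{corollary}[Trace formula]\label{CorTrace}
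The number $M_n:=\int\kappa_a\kappa_b\,d\omega$ depends only on $n=a+b\ge2$. For test functions $u,u'$ vanishing off $U_n$,
\begin{equation}\label{Trace}
\sum_jc_j^n\,\big\langle\pi_j(u),\pi_j(u')\big\rangle_{\HS}=M_n\langle u,u'\rangle ,
\end{equation}
and the sum converges absolutely.\qed
\end{corollary}

\begin{remark}[Comparison with classical diffraction]\label{RemAbelian}
By \eqref{Unfold} we have $\langle F,\cP f\rangle=\int_G\cA F\cdot\bar f\,dg$. So $D$ vanishes on the orthogonal complement of $\cH_\eta:=\overline{\cP(C_c(G))}$, and every $\cH_j$ lies in $\cH_\eta$. Since $\cA\cP f(g)=\sum_\gamma\eta(\gamma)f(g\gamma)$, both $\cH_\eta$ and the action of $D$ on it are determined by $\eta$.

Now let $G$ be abelian. Then $\cP f\mapsto\widehat f$ identifies $\cH_\eta$ with $L^2(\widehat G,\widehat\eta)$. The irreducible subrepresentations of $\cH_\eta$ thus correspond to the atoms $\chi$ of $\widehat\eta$, each with multiplicity one. A unit vector $F$ in the line of $\chi$ satisfies $|\langle F,\cP f\rangle|^2=\widehat\eta(\{\chi\})\,|\widehat f(\chi)|^2$. Hence $|\cA F|^2\equiv\widehat\eta(\{\chi\})$ and $DF=\widehat\eta(\{\chi\})F$.
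\end{remark}

\section{Distribution of Bragg peaks in the unitary dual}\label{SecDistribution}

\subsection{Delone families are relatively dense}

\begin{lemma}\label{LemSampling}
\begin{enumerate}[(i)]
\item The members of a Delone family form a relatively dense subset of $\widehat G$.
\item Let $S\subset\widehat G$ be relatively dense and let $Z$ be a closed central subgroup. Then the characters by which $Z$ acts in the members of $S$ form a relatively dense subset of $\widehat Z$ in the usual sense.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $U$ and $A$ be as in Definition~\ref{DefDense}, and let $V$ be a relatively compact open identity neighbourhood with $V^2\subset U$. Let $f$ be a measure concentrated on $V$ and put $s:=\sup_i\|\pi_i(f)\|$. For a test function $u$ vanishing off $V$,
\[
\|f*u\|_2^2\le A\sum_i\|\pi_i(f)\pi_i(u)\|^2_{\HS}\le A^2s^2\|u\|_2^2 .
\]
The same bound then holds for square-integrable Hilbert space valued functions $u$ on $V$. Given vectors $w,w'$ in a unitary representation $\pi$, put
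\[
u(x):=m_G(V)^{-1}1_V(x)\,\pi(x)^{-1}w,\qquad u'(x):=1_{V^2}(x)\,\pi(x)^{-1}w'.
\]
Then $\langle f*u,u'\rangle=\langle\pi(f)w,w'\rangle$. Hence $\|\pi(f)\|\le A\,(m_G(V^2)/m_G(V))^{1/2}s$.

(ii) Let $V$ and $A$ be as in Definition~\ref{DefDense}, and let $\phi\in C_c(Z)$ be a probability density supported in $V$. Given $\chi\in\widehat Z$, apply the sampling inequality to $f=\bar\chi\phi\,m_Z$ and $\pi=\operatorname{Ind}_Z^G\chi$. Here $\pi(f)$ is the identity. So some member of $S$ has a central character $\xi$ with $|\int\phi\,\xi\bar\chi\,dm_Z|\ge1/(2A)$. By the Riemann--Lebesgue lemma, this confines $\xi\bar\chi$ to a compact set which does not depend on $\chi$.
\end{proof}

\subsection{Proof of Theorem~\ref{IntroThreshold}}
For a test function $u\neq0$ consider the finite measure
\[
\sigma_u:=\|u\|_2^{-2}\sum_jc_j^2\,\|\pi_j(u)\|_{\HS}^2\,\delta_{c_j}
\]
on $[0,\cm]$. By \eqref{Trace}, its $n$-th moment equals $M_{n+2}$ as soon as $u$ vanishes off $U_{n+2}$. By weak compactness and the Weierstrass theorem, there is therefore a unique finite measure $\sigma$ on $[0,\cm]$ with
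\begin{equation}\label{Moments}
\int s^n\,d\sigma(s)=M_{n+2}\qquad(n\ge0),
\end{equation}
and $\sigma_u\to\sigma$ weakly, uniformly as the support of $u$ shrinks. The limit formula of the theorem follows, with $d\tau(s):=s^{-2}d\sigma(s)$ on $(0,\cm]$.

Since $D$ is positive and $D\varrho=\cm\varrho$,
\[
\int\kappa_n\,d\omega=\langle D^n1,1\rangle\ge\cm^n\,\frac{\langle1,\varrho\rangle^2}{\|\varrho\|^2}=\iota^2\cm^{n-1}.
\]
The kernel $\kappa_n$ vanishes off $\cR_n$. So the Cauchy--Schwarz inequality and \eqref{Growth} give
\[
M_{2n}=\int\kappa_n^2\,d\omega\ge\frac{\iota^4\cm^{2n-2}}{|E|^{n-1}v_1}.
\]
It follows that $\tau\neq0$ and that
\begin{equation}\label{Theta}
\theta=\max\supp\sigma=\lim_{n\to\infty}M_n^{1/n}\ge|E|^{-1/2}\cm ,
\end{equation}
which is (iii).

Let $0<t<\theta$. For $u$ vanishing off $U_2$, formula \eqref{Trace} gives
\[
\sum_{c_j>t}\|\pi_j(u)\|^2_{\HS}\le t^{-2}M_2\|u\|_2^2 .
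\]
The lower bound follows from the limit formula, applied to a function $\varphi$ with $0\le\varphi\le1_{(t,\cm]}$ and $\varphi(\theta)>0$. With Lemma~\ref{LemSampling} this proves (i). If $t>\theta$, apply the limit formula to a function $\varphi\ge1_{(t,\cm]}$ supported in $(\theta,\cm]$. It shows that $\|u\|_2^{-2}\sum_{c_j>t}\|\pi_j(u)\|^2_{\HS}\to0$, which proves (ii).\qed

\section{The threshold and amenability}\label{SecAmenable}

\subsection{A criterion of Kesten type}
The group $\Gamma$ acts on the $\sigma$-finite measure space $(Y_\Gamma,\mu)$. For a function $\xi$ on $Y_\Gamma$ and $g\in G$, we write $g\xi$ for the function $Q\mapsto\xi(g^{-1}Q)$ on $gY_\Gamma$.

\begin{proposition}\label{PropKesten}
We have $\theta=\cm$ if and only if there are unit vectors $\xi_n\in L^2(Y_\Gamma,\mu)$ with $\|\gamma\xi_n-\xi_n\|\to0$ for all $\gamma\in\Gamma$.
\end{proposition}

\begin{proof}
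We view $\Psi\in L^2(\cR,\omega)$ as the field of vectors $\Psi_P:=\Psi(P,\cdot)\in L^2(x(P)Y_\Gamma,\mu)$. Put
\[
K\Psi(P,P'):=\int\kappa(P,Q)\Psi(Q,P')\,d\mu(Q).
\]
Then $\|(K\Psi)_P\|$ is at most the value at $P$ of $D$ applied to $Q\mapsto\|\Psi_Q\|$, so $K$ is bounded. Moreover
\begin{equation}\label{KForm}
\langle K\Psi,\Psi\rangle=\int\kappa(P,Q)\,\langle\Psi_Q,\Psi_P\rangle\,d\omega(P,Q).
\end{equation}
This is real by Lemma~\ref{LemPairs}, so $K$ is self-adjoint.

We claim that $\|K\|\le\theta$. Let $\Psi$ be a bounded Borel function vanishing off some $\cR_a$. Then \eqref{KForm} also holds with $K^n$ and $\kappa_n$ in place of $K$ and $\kappa$. The function $\langle\Psi_Q,\Psi_P\rangle$ is bounded and vanishes off $\cR_{2a}$. So the Cauchy--Schwarz inequality gives $|\langle K^n\Psi,\Psi\rangle|=O(M_{2n}^{1/2})$ as $n\to\infty$. By \eqref{Theta}, the spectral measure of $\Psi$ is supported in $[-\theta,\theta]$. Such $\Psi$ are dense, and the claim follows.

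Suppose that vectors $\xi_n$ as in the statement exist. Put $\Psi^n_P:=\varrho(P)\cdot x(P)\xi_n$, so that $\|\Psi^n\|^2=\cm$. For $(P,Q)\in\cR$ we have $x(P)^{-1}x(Q)\in\Gamma$. Dominated convergence therefore gives
\begin{align*}
\langle K\Psi^n,\Psi^n\rangle&=\int\kappa(P,Q)\varrho(P)\varrho(Q)\,\langle x(P)^{-1}x(Q)\xi_n,\xi_n\rangle\,d\omega\\
&\longrightarrow\langle D\varrho,\varrho\rangle=\cm^2 .
\end{align*}
Thus $\theta\ge\|K\|\ge\cm$.

Conversely, suppose that $\theta=\cm$. Consider the invariant unit vector $\Psi:=\kappa_n/M_{2n}^{1/2}$ and put $\xi_n:=\int_Y\Psi_y\,d\mu(y)\in L^2(Y_\Gamma,\mu)$. By \eqref{KForm}, \eqref{Invariants} and \eqref{Moments},
\[
\|\xi_n\|^2=\langle K\Psi,\Psi\rangle=M_{2n+1}/M_{2n}\longrightarrow\theta=\cm .
\]
By \eqref{Invariants} we also have $\int_Y\|\Psi_y\|^2\varrho(y)^{-1}d\mu(y)=\|\Psi\|^2=1$. Expanding the square, we find
\[
\int_Y\Big\|\Psi_y-\frac{\varrho(y)}{\cm}\,\xi_n\Big\|^2\frac{d\mu(y)}{\varrho(y)}=1-\frac{\|\xi_n\|^2}{\cm}=:\delta_n\longrightarrow0 .
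\]
Let $\gamma\in\Gamma$. Since $\Psi_{\gamma y}=\gamma\Psi_y$, the same identity holds with $Y_\gamma$ and $\gamma\xi_n$ in place of $Y$ and $\xi_n$. Comparing the two on $Y\cap Y_\gamma$ gives
\[
\|\gamma\xi_n-\xi_n\|^2\int_{Y\cap Y_\gamma}\varrho\,d\mu\le4\cm^2\delta_n .
\]
So $\|\gamma\xi_n-\xi_n\|\to0$ whenever $\eta(\gamma)>0$. These elements generate $\Gamma$, and it remains to normalize $\xi_n$.
\end{proof}

\begin{corollary}\label{CorAmenable}
If the abstract group $\Gamma$ is amenable, then $\theta=\cm$.
\end{corollary}

\begin{proof}
Let $(S_n)$ be a left F\o lner sequence in $\Gamma$. The unit vectors
\[
\xi_n:=\Big(\frac1{\iota|S_n|}\sum_{s\in S_n}1_{Y_s}\Big)^{1/2}
\]
satisfy $\|\gamma\xi_n-\xi_n\|^2\le|\gamma S_n\triangle S_n|/|S_n|$.
\end{proof}

\subsection{Proof of Theorem~\ref{IntroAmenable}}
By Theorem~\ref{IntroThreshold} and Corollary~\ref{CorAmenable}, only the first assertion remains. Fix a relatively compact open identity neighbourhood $O\subset H_\nu$. For $Q\in Y_\Gamma$, the set $Q^*$ lies in a translate of $W$. So $Q^*O$ is open and relatively compact in $H_\nu$. Let $p_Q$ be the normalized restriction of left Haar measure to it. Then $p_{\gamma Q}=\gamma^*p_Q$ for $\gamma\in\Gamma$. The map $Q\mapsto p_Q$ is measurable, as one sees by exhausting $\Gamma$ by finite sets.

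If $\theta=\cm$, take $\xi_n$ from Proposition~\ref{PropKesten}. The probability measures $\int|\xi_n(Q)|^2p_Q\,d\mu(Q)$ on $H_\nu$ are asymptotically $\Gamma^*$-invariant in total variation. A weak-$*$ limit point of them is a $\Gamma^*$-invariant mean on the bounded functions on which left translation is norm continuous. It is $H_\nu$-invariant because $\Gamma^*$ is dense. So $H_\nu$ is amenable.

Conversely, for $f\in C_c(H_\nu)$ put $Tf(Q):=\int f\,dp_Q$. This function is bounded and vanishes off $Y_A$, where
\[
A:=\{\gamma\in\Gamma\mid\gamma^*\in\supp(f)\,O^{-1}\}.
\]
The set $(A\Lambda A^{-1})^*$ is relatively compact and $L$ is discrete, so $A\Lambda A^{-1}$ is locally finite. Thus $Tf$ is integrable by Lemma~\ref{LemUnfold}. The non-zero positive functional $f\mapsto\int Tf\,d\mu$ is $\Gamma^*$-invariant. Hence it is a left Haar measure on $H_\nu$, and with respect to this measure $\|Tf\|_1\le\|f\|_1$.

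If $H_\nu$ is amenable, Reiter's property \cite[App.~G]{BHV} provides probability densities $f_n\in C_c(H_\nu)$ with $\|\gamma^*f_n-f_n\|_1\to0$ for all $\gamma\in\Gamma$. The unit vectors $\xi_n:=(Tf_n)^{1/2}$ satisfy $\|\gamma\xi_n-\xi_n\|^2\le\|\gamma^*f_n-f_n\|_1$, and Proposition~\ref{PropKesten} applies.\qed

\subsection{Model sets and counterexamples}
Let $H$ be an lcsc group and $L<G\times H$ a uniform lattice which projects injectively to $G$ and densely to $H$. We normalize $m_H$ so that $L$ has covolume one. Let $W\subset H$ be a compact symmetric identity neighbourhood. We regard a point $x$ of $X:=(G\times H)/L$ as a subset of $G\times H$ and put
\[
P_x:=p_G(x\cap(G\times W)).
\]
Then $P_x^{-1}P_x\subset\Lambda:=p_G(L\cap(G\times W^2))$, which is a uniform approximate lattice \cite{BH18}. Let $\nu$ be the law of $P_x$ for a Haar random $x$, so that $L^2(\Omega,\nu)\subset L^2(X)$.

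All $G$-orbits in $X$ are dense, and $G$ acts ergodically. If $\partial W$ is a null set, then $x\mapsto P_x$ is continuous at almost every point. In this case $\nu$ lives on the hull of the uniform approximate lattice $P_L$.

\begin{proposition}\label{PropModel}
Put $\phi:=1_W*1_W$. Then $DF(x)=\int_H\phi(h)F(hx)\,dh$ for $F\in L^2(\Omega,\nu)$. Moreover $\cm=m_H(W)^2$ and $\theta=\|\lambda_H(1_W)\|^2$, where $\lambda_H$ is the regular representation of $H$.
\end{proposition}

\begin{proof}
For Borel sets $B\subset Y$ and $V\subset G$ we have
\[
\#\{g\in V\mid g^{-1}P_x\in B\}=\sum_{(g,h)\in x}1_V(g)\,1_B(P_{hL}).
\]
Integrating over $X$ gives $\mu(B)=m_H(\{h\mid P_{hL}\in B\})$. By invariance, $\mu$ agrees on the $\cR$-class of $P_x$ with the image of $m_H$ under $h\mapsto P_{hx}$. Next,
\[
Nu_n(P_x,P_{hx})=\sum_{(g,w)\in x}u_n(g)\,1_{W\cap h^{-1}W}(w).
\]
For fixed $h$, ergodicity of $G$ shows that this converges in $L^2(X)$ to the constant $m_H(W\cap h^{-1}W)=\phi(h)$. Hence $\kappa(P_x,P_{hx})=\phi(h)$ for almost all $(x,h)$. This gives the formulas for $D$ and $\cm$.

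By induction $\kappa_n(P_x,P_{hx})=\phi^{*n}(h)$ almost everywhere, so $M_{2n}=\|\phi^{*n}\|_2^2$. We have $\|\phi^{*n}\|_2\le\|\lambda_H(\phi)\|^{n-1}\|\phi\|_2$, and $\|\lambda_H(\phi)^nf\|_2\le\|\phi^{*n}\|_2\|f\|_1$ for $f\in C_c(H)$. Thus \eqref{Theta} gives $\theta=\|\lambda_H(\phi)\|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{IntroCounter}]
Let $G=\mathrm{SO}(3)$ with its Haar probability measure. Let $S$ consist of the six rotations by the angles $\pm\arccos(-3/5)$ about the coordinate axes. By Lubotzky, Phillips and Sarnak \cite{LPS}, they are the standard generators of a free group $H$ of rank three together with their inverses, and $\|\sum_{s\in S}\pi(s)\|\le2\sqrt5$ for every non-trivial $\pi\in\widehat G$. Give $H$ the discrete topology, let $L$ be the diagonal copy of $H$, and let $W:=S\cup\{e\}$. Then $X\cong G$, with $H$ acting by right translations.

By Proposition~\ref{PropModel}, $\cm=49$ and every non-trivial peak has intensity at most $(1+2\sqrt5)^2$. Kesten's computation of the spectrum of the free group \cite{Kesten} gives $\theta=(1+2\sqrt5)^2<30$.

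Now let $G=H=\mathrm{SL}_3(\R)$. Let $L$ be the group of norm one elements of an order in a central division algebra of degree three over $\mathbb Q(\sqrt2)$. This is a uniform lattice in $G\times H$, and both its projections are injective with dense image. Choose $W$ with null boundary. The group $H$ is ergodic on $X$ and has property (T). So the operator in Proposition~\ref{PropModel} has norm strictly less than $\int\phi=\cm$ on the functions of mean zero \cite[\S6.2]{BHV}.
\end{proof}

The trivial representation alone is never relatively dense in the dual of a non-discrete group, as one sees from the measures $f=\delta_g-\delta_e$.

\section{Nilpotent Lie groups}\label{SecNil}

Let $G$ be a $1$-connected nilpotent Lie group of dimension $d$. We identify $m_G$ with a Lebesgue measure $dX$ on $\fg$ by the exponential map. We put $\widehat\psi(\ell):=\int\psi(X)e^{2\pi i\ell(X)}dX$, so that $\psi(0)=\int\widehat\psi\,d\vol$. Kirillov's character formula \cite[\S4.2]{CG} states that
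\begin{equation}\label{Kirillov}
\tr\pi_j(f)=\int_{\mathcal O_j}\widehat{f\circ\exp}\;d\beta_j\qquad(f\in C_c^\infty(G)),
\end{equation}
where $\beta_j$ is a positive tempered measure on $\mathcal O_j$.

\begin{proof}[Proof of Theorem~\ref{IntroNil}]
Let $\sigma$ and $\tau$ be as in Section~\ref{SecDistribution}. Since $\Gamma$ is nilpotent, Corollary~\ref{CorAmenable} gives $\cm\in\supp\tau$.

By the Dixmier--Malliavin theorem \cite[Thm.~3.1]{DM}, a function $f\in C_c^\infty(G)$ is a finite sum of convolutions $f_1*f_2$ of smooth functions, with $f_1$ supported in a prescribed identity neighbourhood and $\supp f_2\subset\supp f$. So every $f\in C_c^\infty(U_n)$ is a finite sum of functions $u'^**u$ with $u,u'\in C_c^\infty(U_n)$. Thus \eqref{Trace} gives
\begin{equation}\label{TraceSmooth}
\sum_jc_j^n\tr\pi_j(f)=M_nf(e)\qquad(f\in C_c^\infty(U_n),\ n\ge2).
\end{equation}

For $r>0$ and $\ell\in\fg^*$ define a positive measure $\Sigma_{r,\ell}$ on $\fg^*\times[0,\cm]$ by
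\[
\int\Phi\,d\Sigma_{r,\ell}:=r^{-d}\sum_jc_j^2\int_{\mathcal O_j}\Phi\Big(\frac{\ell'-\ell}{r},c_j\Big)\,d\beta_j(\ell').
\]
Let $\psi\in C_c^\infty(\fg)$ and $n\ge0$. The function $f(\exp X):=\psi(rX)e^{-2\pi i\ell(X)}$ is supported in $U_{n+2}$ once $r\ge r(\psi,n)$, and this bound does not depend on $\ell$. Its Fourier transform is $r^{-d}\widehat\psi((\ell'-\ell)/r)$. So for such $r$, formulas \eqref{Kirillov}, \eqref{TraceSmooth} and \eqref{Moments} give
\begin{equation}\label{Exact}
\int\widehat\psi(\ell')\,s^n\,d\Sigma_{r,\ell}(\ell',s)=M_{n+2}\,\psi(0)=\int\widehat\psi(\ell')\,s^n\,d(\vol\otimes\sigma)(\ell',s),
\end{equation}
provided the integrand on the left is non-negative or integrable.

Choose $\psi_o$ with $\widehat\psi_o\ge1_{B_1}$, and let $r\ge r(\psi_o,0)$. Changing $\ell$ only translates $\Sigma_{r,\ell}$. Hence \eqref{Exact} yields
\[
\Sigma_{r,\ell}\big((\ell''+B_1)\times[0,\cm]\big)\le M_2\,\psi_o(0)\qquad\text{for all }\ell,\ell''\in\fg^*.
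\]
Integration against $\Sigma_{r,\ell}$ is therefore bounded with respect to the norm
\[
\sup_{\ell',s}\,(1+|\ell'|)^{d+1}|\Phi(\ell',s)|,
\]
uniformly in these $r$ and in $\ell$. The same holds for $\vol\otimes\sigma$. In particular the integrability proviso in \eqref{Exact} is satisfied for large $r$.

The functions $\widehat\psi$ are dense in the Schwartz space. So every compactly supported continuous $\Phi$ is a limit, in this norm, of linear combinations of the functions $\widehat\psi(\ell')s^n$. We conclude that $\Sigma_{r,\ell}\to\vol\otimes\sigma$ vaguely as $r\to\infty$, uniformly in $\ell$.

If $t\in(0,\cm)$ and $\tau(\{t\})=0$, then the function $s^{-2}1_{B_1}(\ell')1_{(t,\cm]}(s)$ is bounded, compactly supported and continuous almost everywhere for $\vol\otimes\sigma$. Integrating it gives the limit formula of the theorem. The limit is positive because $\cm\in\supp\tau$.

Given $\eps$, choose such a $t$ with $t>(1-\eps)\cm$. For large $r$, every ball $\ell+B_r$ then meets an orbit $\mathcal O_j$ with $c_j>t$.
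\end{proof}

\begin{remark}[Horizontal factors]
Let $N$ be a term of the upper central series, with Lie algebra $\mathfrak n$. The image of $\Lambda$ in $G/N$ is a uniform approximate lattice \cite[\S4.2]{BH}. The Borel map $P\mapsto PN/N$ pushes $\nu$ forward to a measure of the kind considered here, whose $L^2$-space embeds into $L^2(\Omega,\nu)$. Theorem~\ref{IntroNil} for $G/N$ thus yields irreducible subrepresentations of $\Pi$ whose orbits lie in $\mathfrak n^\perp$ and are relatively dense there. For a Heisenberg group this recovers relative denseness in both strata of the dual, as in \cite[\S1.8]{BH}.
\end{remark}

\section{Central diffraction}\label{SecCentral}

Let $G$ be arbitrary again, and let $Z\cong\R^d$ be a closed central subgroup, with Euclidean balls $B_T$. The function $\eta$ is positive-definite on the abstract group $Z$, since $\eta(z^{-1}z')=\langle1_{Y_z},1_{Y_{z'}}\rangle$. For $f\in C_c(Z)$, the product $\eta\cdot(f^**f)$ is then a finitely supported positive-definite function on an abelian group, so its sum is non-negative. Hence $\sum_{z\in Z}\eta(z)\delta_z$ is a positive-definite measure on $Z$. By \cite{Hof}, the atoms of its Fourier transform have the masses
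\[
c^Z_\xi=\lim_{T\to\infty}\frac1{m_Z(B_T)}\sum_{z\in B_T}\eta(z)\overline{\xi(z)}\qquad(\xi\in\widehat Z).
\]
These are the central diffraction coefficients of \cite[\S8]{BH}, where $\xi$ is called a \emph{central $(1-\eps)$-Bragg peak} if $c^Z_\xi\ge(1-\eps)c^Z_1$. As $\eta$ is even,
\begin{equation}\label{CentralGap}
c^Z_1-c^Z_\xi=\lim_{T\to\infty}\frac1{2m_Z(B_T)}\sum_{z\in B_T}\eta(z)\,|1-\xi(z)|^2 .
\end{equation}

The hypothesis of the following proposition holds whenever $\Lambda$ is aligned with $Z$ \cite[\S3.1]{BH}. The use of Meyer's duality in part (i) follows \cite{St13} and \cite{BH}.

\begin{proposition}\label{PropCentral}
Assume that $\Xi:=\Lambda^k\cap Z$ is relatively dense in $Z$ for some $k\ge1$.
\begin{enumerate}[(i)]
\item We have $c_1^Z>0$, and the central $(1-\eps)$-Bragg peaks are relatively dense in $\widehat Z$ for every $\eps\in(0,1)$.
\item If $\nu$ is ergodic, there is a constant $A$ such that, for all $\eps\in(0,1/2]$, the central character of every $(1-\eps)$-Bragg peak is a central $(1-A\eps)$-Bragg peak.
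\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $\Xi_T:=\Xi\cap B_T$. The function $\sum_{z\in\Xi_T}1_{Y_z}$ vanishes off $Y_{\Lambda^k}$ and has integral $\iota|\Xi_T|$. By the Cauchy--Schwarz inequality,
\[
\iota^2|\Xi_T|^2\le v_k\sum_{z,z'\in\Xi_T}\eta(z^{-1}z')\le v_k\,|\Xi_T|\sum_{z\in B_{2T}}\eta(z).
\]
Since $\Xi$ has positive lower density, $c_1^Z>0$.

The set $\Xi$ is a Meyer set, so the characters $\xi$ with $|1-\xi|^2\le2\eps$ on $\Xi$ are relatively dense \cite{Moody}. As $\eta|_Z$ vanishes off $\Xi$, they are central $(1-\eps)$-Bragg peaks by \eqref{CentralGap}.

(ii) By ergodicity, $\varrho=\iota$ and $\cm=\iota^2$. Let $\pi_j$ be a $(1-\eps)$-Bragg peak with central character $\xi$. Choose a unit vector $F\in\cH_j$ and put
\[
\alpha:=\iota^{-1}\cA F,\qquad \zeta(g):=\int_Y|F(gy)-\alpha(g)|^2\,d\mu(y).
\]
Then $\fM(|\alpha|^2)=c_j/\cm\ge1/2$. By \eqref{Unfold} and \eqref{Densities},
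\[
\fM(\zeta)=\lim_{n\to\infty}\int_\Omega|F|^2\,\cP u_n\,d\nu-\iota\,\fM(|\alpha|^2)=\iota\,(1-c_j/\cm)\le\iota\eps .
\]
Fix $z\in Z$. The map $y\mapsto z^{-1}y$ sends $Y\cap Y_z$ into $Y$ and preserves $\mu$. For almost all $(g,y)\in G\times(Y\cap Y_z)$ we have $F(gz^{-1}y)=\xi(z)F(gy)$, and therefore
\[
(\xi(z)-1)\,\alpha(g)=\big(F(gz^{-1}y)-\alpha(g)\big)-\xi(z)\big(F(gy)-\alpha(g)\big).
\]
Taking $L^2$-norms over $Y\cap Y_z$ gives $\eta(z)\,|1-\xi(z)|^2|\alpha(g)|^2\le4\zeta(g)$. Applying $\fM$, we obtain
\[
\eta(z)\,|1-\xi(z)|^2\le8\iota\eps .
\]
Since $\eta|_Z$ vanishes off the uniformly discrete set $\Lambda\cap Z$, the claim follows from \eqref{CentralGap} and $c_1^Z>0$.
\end{proof}

\end{document}
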